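\documentclass{amsart}
\usepackage{amssymb}

\def\del{\partial}
\def\sbe{\subseteq}
\def\C{{\mathbb C}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\G{{\mathcal G}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\DR{\operatorname{DR}}
\def\Ann{\operatorname{Ann}}
\def\Rees{\operatorname{Rees}}
\def\re{\operatorname{Re}}
\def\var{\operatorname{V}}

\newcounter{plm}
\newtheorem{thm}[plm]{Theorem}
\newtheorem{prop}[plm]{Proposition}
\newtheorem{lem}[plm]{Lemma}
\theoremstyle{definition}
\newtheorem{alg}[plm]{Algorithm}
\newtheorem{rem}[plm]{Remark}
\newtheorem{ex}[plm]{Example}
\newtheorem{notn}[plm]{Notation}

\begin{document}

\title{A Uniform Localization Theorem for $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the pole order needed to generate the localization
$M[1/f]$ of a holonomic $D$-module is bounded independently of $f$, and
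that so are all roots of the associated Bernstein--Sato polynomials.
No regularity is assumed. As an application, $M[1/f]$ is presented by a
single ideal quotient, with exponents that do not depend on $f$.
\end{abstract}
\maketitle

Fix a field $K$ of characteristic zero and an integer $n\ge1$. Put
$R=K[x_1,\ldots,x_n]$ and $X=\operatorname{Spec}R$, let
$D=R\langle\del_1,\ldots,\del_n\rangle$ be the Weyl algebra, and let
$F_jD$ consist of the operators of order at most $j$. We consider a
module $M=D/J$, the class $u\in M$ of $1$, and an open set $U\sbe X$ on
which $M$ is holonomic. A polynomial $f$ is {\em admissible} if it is
nonzero and vanishes on $X\setminus U$. For holonomic $M$ one takes
$U=X$, and then every nonzero polynomial is admissible.

By a theorem of Kashiwara \cite{K2}, $M[1/f]$ is holonomic for admissible
$f$, hence generated by $f^{-k}u$ for some $k$. Oaku, Takayama and Walther
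\cite{OTW} gave an algorithm that finds such a $k$ and the annihilator
of $f^{-k}u$. It reads $k$ off a $b$-function that has to be computed
anew for each $f$, as do the algorithms of \cite{OT,Oa}. We prove that
{\em one exponent serves for all $f$}. The relations also appear after a
number of steps independent of $f$, and the roots of the Bernstein--Sato
polynomials of $u$ with respect to all $f$ form a bounded set. These
facts follow from a uniformity theorem for the inverse images of a
holonomic module under arbitrary holomorphic maps.

For $M=R$ and $u=1$ the bounds on the roots are classical: they are
negative by Kashiwara \cite{K1}, and greater than $-n$ for $n\ge2$ by
Saito \cite{Sa}, whose proof uses Hodge theory. Dirks and Musta\c t\u a
\cite{DM} give upper estimates for polynomial $u$. In characteristic $p$
the module $R[1/f]$ is always generated by $1/f$ \cite{ABL}. For general
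holonomic modules the closest result known to us is Teyssier's bound,
uniform in $f$, on the nearby slopes \cite{Te}. It measures irregularity
rather than the position of the roots. Like Teyssier, we combine an
induction on the support with the theorem of Kedlaya and Mochizuki
\cite{Ke,Mo}. We also use the lattices of Deligne and Esnault--Sabbah
\cite{De,ES}, and we compare pole orders on a resolution as Deligne and
Dimca do \cite{DD}. The idea of returning from the resolution by a trace
is borrowed from proofs of the Brian\c con--Skoda theorem \cite{LT,MMRS}.

Our constants depend on a resolution of the turning points of $M$, and
we do not estimate them in general. The last section makes them
explicit for hyperexponential functions and shows that two of our bounds
are optimal.

\section{Description of the results and the algorithm}

We begin with the obvious approximations to $M[1/f]$.

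\begin{notn}
Let $P_1,\ldots,P_t\in F_rD$ generate $J$, and write
$f_i=\del f/\del x_i$. The operator $f^{-k}Pf^k$ arises from $P$ by
substituting $\del_i+kf_i/f$ for each $\del_i$. Put
\[
J_k=\sum_{i=1}^t D\cdot f^{r-k}P_if^k\ \sbe\ D.
\]
For a left ideal $I$ and $g\in R$ let $(I:g)=\{Q\in D\mid Qg\in I\}$.
\end{notn}

The ideal $J_k$ annihilates $f^{-k}u$, and $J_kf\sbe J_{k+1}$. The maps
$D/J_k\to D/J_{k+1}$ that send $1$ to $f$ form a direct system with limit
$M[1/f]$. Its terms need not be holonomic, even for $M=R$; see the
example of the cusp in \cite[Section 4]{OTW}. The main theorem says that
the system nevertheless converges at a rate independent of $f$.

\begin{thm}\label{main}
There is an integer $c\ge0$, depending only on $P_1,\ldots,P_t$, $r$ and
$U$, such that for every admissible $f$ and every $k\ge c$,
\[
M[1/f]=D\cdot f^{-k}u\qquad\text{and}\qquad
\Ann_D(f^{-k}u)=(J_{k+c}:f^c).
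\]
\end{thm}

For a finitely generated $R$-submodule $M_0\sbe M$, the
Bernstein--Sato polynomial $b_{M_0,f}(s)$ is the minimal polynomial of $s$
on $D[s]f^sM_0/D[s]f^{s+1}M_0$, both modules being taken in
$M[1/f,s]f^s$. It exists by \cite{K2}. We write $b_{u,f}$ if $M_0=Ru$.

\begin{thm}\label{roots}
Let $K=\C$.
\begin{enumerate}
\item The roots of the polynomials $b_{u,f}$, for all admissible $f$
together, form a bounded subset of $\C$.
\item There is a $j$ such that $M_0=F_jD\cdot u$ has the following
property. For every admissible $f$, all roots of $b_{M_0,f}$ have real
part at least $-n$, and $M[1/f]=D\cdot f^{-n}M_0$.
\end{enumerate}
\end{thm}

Part (1) applies to any element of any holonomic module. Since $M[1/f]$
is the inverse image of the fixed module $M\boxtimes\C[t,t^{-1}]$ under
$x\mapsto(x,f(x))$, one may ask for uniformity under all maps. This
holds as well.

\begin{thm}\label{inverse}
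Let $K=\C$ and let $M$ be holonomic. There is an integer $c$ such that,
for every $m$ and every holomorphic map $\pi:Y\to\C^n$ from a complex
manifold of dimension $m$, the $\D_Y$-module $\pi^*M$ is generated by the
sections $1\otimes\del^\alpha u$ with $|\alpha|\le c(m+1)$.
\end{thm}

Proposition \ref{uniform} below is a version for the whole derived
inverse image. Theorem \ref{main} gives the following procedure.

\begin{alg}\label{alg}
Input: $P_1,\ldots,P_t\in F_rD$; a constant $c$ for them as in Theorem
\ref{main}; an admissible polynomial $f$.

\noindent Output: a left ideal $I$ such that $1\mapsto f^{-c}u$ induces
$D/I\cong M[1/f]$.

\noindent Begin.
\begin{enumerate}
\item Form $\tilde P_i=f^{r-2c}P_if^{2c}$ for $i=1,\ldots,t$.
\item Compute generators for the left syzygies of
$(f^c,\tilde P_1,\ldots,\tilde P_t)$.
\item Return the left ideal $I$ generated by their first entries.
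\end{enumerate}
End.
\end{alg}

No auxiliary variable and no $b$-function occurs. The map $M\to M[1/f]$
sends $u$ to the class of $f^c$, and $M[1/f]\to M[1/fg]$ sends $1$ to
$g^c$. Thus the same $c$ presents all the \v Cech complexes that compute
local cohomology of a holonomic module $M$.

\section{Proof of correctness and of the bounds on the roots}

From now on $K=\C$. This is harmless for Theorem \ref{main}. Indeed, the
$P_i$ and $U$ are defined over a finitely generated field, which we embed
in $\C$ once and for all. The embedding extends to the coefficients of
any given $f$, and both assertions are insensitive to field extension.

We let $\ell:\C\to\mathbb R$ be either $\re$ or $\re+\operatorname{Im}$.
Sheaves on complex manifolds are analytic, and unmarked tensor products
of sheaves are over $\O$. For standard facts on $D$-modules see
\cite{HTT}. We need two lemmas.

Let $Y$ be a complex manifold and $E$ a reduced normal crossing divisor,
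possibly empty, given locally by $y_1\cdots y_k=0$. Let $\L$ be a vector
bundle with a flat connection $\nabla$ on $\L(*E)$. We call $\L$
{\em split} along $E$ if its completion at each point is a direct sum of
modules $\L_\phi$, where $\phi$ is a formal unit divided by a monomial in
$y_1,\ldots,y_k$, and $\nabla-d\phi$ is a logarithmic connection on
$\L_\phi$. The eigenvalues of the residues of these logarithmic
connections at the point are the {\em exponents} of $\L$. A logarithmic
connection is split, with $\phi=1$.

Put $\L^{[0]}=\L$, and let $\L^{[p+1]}$ be generated by $\L^{[p]}$ and its
derivatives along logarithmic vector fields. The completion of
$\L^{[p]}$ is $\bigoplus\phi^p\L_\phi$. If $\sigma:Y'\to Y$ is holomorphic
and $\sigma^{-1}(E)$ lies in a normal crossing divisor, then $\sigma^*\L$
is split along that divisor. Its exponents are (possibly empty) sums of
exponents of $\L$, because the residues at a point commute.

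The first lemma is a variant of \cite[Theorem 1.3]{ES}.

\begin{lem}\label{lattice}
Suppose that $\L$ is split and that no exponent is a positive integer.
For every left $\D_Y$-module $W$ that is flat over $\O_Y$, the inclusion
\[
\Omega_Y^\bullet(\log E)\otimes\L^{[\bullet]}\otimes W\ \sbe\
\Omega_Y^\bullet\otimes\L(*E)\otimes W
\]
is a quasi-isomorphism.
\end{lem}

\begin{proof}
Work at a point. The quotient has the form
$(Q^\bullet\otimes\D)\otimes_\D W$, and
$\operatorname{Tor}^\D_i(Q^p\otimes\D,W)=\operatorname{Tor}^\O_i(Q^p,W)=0$
for $i>0$. So it suffices to treat $W=\D$ or, by faithful flatness,
$W=\hat\O\otimes\D$. We may therefore work over $\hat\O$ and assume
$\L=\L_\phi$.

Suppose that $\phi$ has a pole. Replacing $\L$ by $\phi\L$ enlarges the
left hand side by a complex with differential $d\phi\wedge$. That complex
is acyclic, as $d\phi/\phi$ is part of a basis of $\Omega^1(\log E)$. By
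iteration we may invert the variables that occur in the denominator of
$\phi$.

We invert the remaining $y_i$ one at a time. Let $\L'$ be the module
obtained so far, and consider
$\Omega^\bullet(\log E)\otimes(y_i^{-a}\L'/y_i^{1-a}\L')\otimes W$ for
$a\ge1$. The Lie derivative along $\theta=y_i\del_{y_i}$ is homotopic to
zero on this complex, by Cartan's formula. Since $\theta W\sbe y_iW$ and
$\theta(\phi)\in y_i\phi\hat\O$, it acts as the residue along $y_i=0$
minus $a$, which is invertible. Hence the complex is acyclic.
\end{proof}

A {\em ladder} on $(Y,E)$ is a sequence of flat $\O_Y$-modules
$\G^0,\G^1,\ldots$ with linear maps $z:\G^p\to\G^{p+1}$ and integrable
operators $\nabla:\G^p\to\Omega^1(\log E)\otimes\G^{p+1}$ that commute
with $z$ and satisfy $\nabla(av)=da\otimes zv+a\nabla v$. Its de Rham
complex $\DR_E(\G)$ has the terms $\Omega^p(\log E)\otimes\G^p$.

\begin{lem}\label{trace}
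Let $\rho:Y'\to Y$ be a proper bimeromorphic map of manifolds such that
the reduced divisor $E'=\rho^{-1}(E)$ has normal crossings. Then the
pullback
\[
\DR_E(\G)\longrightarrow
R\rho_*\DR_{E'}\bigl((\rho^*\G)(\rho^*E-E')\bigr)
\]
has a left inverse, the {\em trace}. Both maps are represented by
morphisms of complexes that are functorial in $\G$.
\end{lem}

\begin{proof}
We use logarithmic currents (cf.\ \cite{Ki}). Let $m=\dim Y$. Write
$\mathcal C^{p,q}$ for the $(0,q)$-currents with values in
$\Omega^p_Y(\log E)$, and $\mathcal C'^{p,q}$ for those with values in
$\Omega^p_{Y'}(\log E')(\rho^*E-E')$. They are dual to the compactly
supported smooth $(0,m-q)$-forms with values in
\[
\Omega_Y^{m-p}(\log E)(-E)\qquad\text{and}\qquad
\Omega_{Y'}^{m-p}(\log E')(-\rho^*E)
\]
respectively. These test forms are stable under $\del$, $\bar\del$ and
products with logarithmic forms, so these operations act on currents by
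transposition. By Stokes' theorem they extend the usual operations on
holomorphic sections.

Since $\rho^*$ takes test forms to test forms, it has a transpose
$\rho_*\mathcal C'\to\mathcal C$. This commutes with $\del$, $\bar\del$ and
products with logarithmic forms on $Y$. It sends $\rho^*\eta$ to $\eta$
for every such form $\eta$, because $\rho$ has degree one.

Give $\mathcal C^{p,q}\otimes\G^p$ the differential
\[
\tau\otimes v\mapsto\bar\del\tau\otimes v+\del\tau\otimes zv
+(-1)^{p+q}\tau\wedge\nabla v,
\]
and do the same on $Y'$. By the Dolbeault lemma and flatness, these are
fine resolutions of the two de Rham complexes. As $\rho$ is proper and
$\G^p$ is flat,
$\rho_*(\mathcal C'\otimes\rho^*\G^p)=\rho_*\mathcal C'\otimes\G^p$. The
transpose of $\rho^*$, tensored with $\G^p$, is the required trace.
\end{proof}

By functoriality the lemma applies to complexes of ladders and to cones,
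and it respects a right action of $\D_Y$ on $\G$.

We now formulate the uniformity on which everything rests. For this
purpose $X$ may be any smooth quasi-projective variety. A {\em probe} of
$X$ of dimension $m$ consists of
\begin{itemize}
\item a connected complex manifold $Y$ of dimension $m$ and a holomorphic
map $\pi:Y\to X$;
\item a normal crossing divisor $E$ on $Y$;
\item a vector bundle $V$ with a flat connection, logarithmic along $E$,
whose exponents $\alpha$ satisfy $\ell(\alpha)<1$.
\end{itemize}
Let $\tilde\D=\bigoplus F_j\D_X\,z^j$ be the Rees ring, and let $\tilde N$
be a quasi-coherent graded left $\tilde\D$-module. If $\tilde N$ is flat
over $\O_X$, then the chain rule and the product rule make
$\G^p=V\otimes\pi^*\tilde N_{j+p}\otimes\D_Y$ a ladder. We put
\[
\Phi_j(\tilde N)=\DR_E(\G),\qquad \Phi_\infty=\varinjlim\Phi_j,\qquad
\Psi_j=\operatorname{Cone}(\Phi_j\to\Phi_\infty),
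\]
the transition maps being induced by $z$. These are complexes of right
$\D_Y$-modules. Bounded $\O_X$-flat resolutions extend $\Phi_j$ and
$\Psi_j$ to triangulated functors on the bounded derived category.

We call $\tilde N$ {\em uniform} if there is an integer $c\ge1$ such that
\[
\Psi_j(\tilde N)\longrightarrow\Psi_{c(j+m+1)}(\tilde N)
\]
is zero in the derived category of right $\D_Y$-modules, for all $j\ge0$,
all $m$ and all probes of dimension $m$.

\begin{prop}\label{uniform}
Let $N$ be a holonomic $D$-module with a good filtration $F$. Then
$\Rees(N,F)=\bigoplus F_jN\,z^j$ is uniform.
\end{prop}

This is proved in Section \ref{cat}. Here we derive the three theorems,
with $X=\C^n$ and $\omega=\Omega^n_X$.

\medskip\noindent{\bf Proof of Theorem \ref{inverse}:}
Let $F_jM=F_jD\cdot u$. Assume that $Y$ is connected, and take
$E=\emptyset$, $V=\O_Y$ and $j=c(m+1)$. The map $\Phi_\infty\to\Psi_j$
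factors through $\Psi_0\to\Psi_j$, so it is zero. Hence
$H^m\Phi_j\to H^m\Phi_\infty=\Omega^m_Y\otimes\pi^*M$ is onto. Its image
is generated by $\Omega^m_Y\otimes\pi^*F_{j+m}M$, so $c+1$ is a suitable
constant.\qed

\medskip
Let $(N,F)$ and $c$ be as in Proposition \ref{uniform}, and abbreviate
$j'=c(j+n+1)$. Choose a finite strict filtered free resolution
$(L,F)\to(N,F)$. Let $f\ne0$, $\lambda\in\C$, $\nu\ge1$ and
$\Lambda=\C[s]/(s-\lambda)^\nu$. The complex of right $D$-modules
\[
A_\infty=\Omega^\bullet_X\otimes_R L\otimes_R R[1/f]\Lambda f^s\otimes_RD
\]
has cohomology only in degree $n$, namely
$\omega\otimes N[1/f]\Lambda f^s$. Let $A_j(s)\sbe A_\infty$ be the total
complex with the terms
\[
\Omega^p_X\otimes_RF_{j+p}L\otimes_RR\Lambda f^{s-p}\otimes_RD.
\]

\begin{prop}\label{poles}
Let $j\ge0$.
\begin{enumerate}
\item If $\ell(\lambda)\le0$, then
$A_\infty/A_j(s+n)\to A_\infty/A_{j'}(s)$ becomes zero in the derived
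category after analytification. In particular it is zero on cohomology.
\item If $\ell(\lambda)<1$, then
$N[1/f]f^\lambda=D\cdot f^{\lambda-n}F_{j'+n}N$.
\end{enumerate}
\end{prop}

\begin{proof}
Analytification is exact and faithful, so we work analytically. Choose a
proper birational map $\pi:Y\to X$ with $Y$ smooth such that
$E=\pi^{-1}\var(f)$ has normal crossings, and let $m_i$ be the
multiplicities of $f$ along its components. Define $A'_j(s)\sbe A'_\infty$
on $Y$ by pulling back the coefficients and using $\Omega_Y^p$ in place of
$\Omega^p_X$.

For a probe $(Y,\pi,E,V)$ with $V(*E)=\O_Y(*E)\Lambda f^s$, put
$S_j=\Phi_j\otimes_{\D_Y}\pi^*\D_X$, computed with $L$. Its terms are
\[
\Omega^p_Y(\log E)\otimes V\otimes\pi^*(F_{j+p}L\otimes\D_X).
\]
By Lemma \ref{lattice}, $S_\infty\to A'_\infty$ is a quasi-isomorphism.
Proposition \ref{uniform} therefore shows that
\begin{equation}\label{zero}
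A'_\infty/S_j\longrightarrow A'_\infty/S_{j'}
\end{equation}
is zero in the derived category of right $\pi^{-1}\D_X$-modules.

(1) Take $V=\O_Y\Lambda f^s$, with exponents $m_i\lambda$. Since
$\Omega^p_Y(\log E)\sbe f^{-p}\Omega_Y^p$, we have
\[
A'_j(s+n)\sbe S_j\sbe S_{j'}\sbe A'_{j'}(s).
\]
So $A'_\infty/A'_j(s+n)\to A'_\infty/A'_{j'}(s)$ is zero. Lemma
\ref{trace}, applied to $\pi$ and the empty divisor, carries this
back to $X$.

(2) Take $\nu=1$ and $V=\O_Y(-E)f^{\lambda-1}$. The exponents are
$1+m_i(\lambda-1)$, so this is a probe. By \eqref{zero} and Lemma
\ref{trace}, the maps
\[
R^n\pi_*S_{j'}\to R^n\pi_*A'_\infty\to H^nA_\infty
\]
are onto. Let $S^+\sbe S_{j'}$ be the part with $p\ge1$. The quotient
$S_{j'}/S^+$ consists of direct sums of copies of $V$ in degrees $\le0$,
and $R^i\pi_*V=0$ for $i\ge n$ because the fibers of $\pi$ have
dimension less than $n$. Hence $R^n\pi_*S^+\to R^n\pi_*S_{j'}$ is onto.

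Now $\Omega^p_Y(\log E)\otimes V\sbe f^{\lambda-1}\Omega^p_Y$, so
$S^+\sbe A'_{j'}(\lambda)$. Taking traces, we find that
$H^nA_{j'}(\lambda)\to H^nA_\infty$ is onto, which is the assertion.
\end{proof}

Let $\mathfrak a$ be the ideal of $X\setminus U$, and let $M'=D/J'$ be the
quotient of $M$ by its $\mathfrak a$-torsion. It is a submodule of
$\Gamma(U,M)$, hence holonomic, and $M'[1/f]=M[1/f]$ for admissible $f$.
We filter it by $F_jM'=F_jD\cdot u$. Proposition \ref{poles}(2) and the
inclusion $f^\mu F_jD\sbe Df^{\mu-j}$ give an integer $j_0\ge0$ such that
\begin{equation}\label{gen}
M[1/f]f^\mu=D\cdot f^\mu F_{j_0}D\cdot u=D\cdot f^{\mu-j_0}u
\end{equation}
for all admissible $f$ and all $\mu$ with $\ell(\mu)<1-n$.

\medskip\noindent{\bf Proof of Theorem \ref{main}:}
By \eqref{gen}, $f^{-k}u$ generates $M[1/f]$ for $k\ge n+j_0$. The
inclusion $(J_{k+c}:f^c)\sbe\Ann(f^{-k}u)$ is clear for every $c\ge0$.

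For the converse we apply Proposition \ref{poles}(1) to $N=M'$, with
$L^0=D$, $j=0$, $\nu=1$ and $s=-k\le0$. Let $J''=J'\cap F_{j'+n}D$, a
finitely generated $R$-module that does not depend on $f$ or $k$.

Suppose that $Qf^{-k}u=0$, and let $Q^*$ be the formal adjoint of $Q$.
Then $dx\otimes f^{-k}\otimes Q^*$ is a cocycle of degree $n$ in
$A_0(n-k)$ whose class vanishes in $A_\infty$. By the proposition and the
long exact cohomology sequences, it is a coboundary in $A_{j'}(-k)$.
Apply the map
\[
A^n_\infty\to D[1/f],\qquad dx\otimes g\otimes P^*\mapsto Pg
\qquad(g\in L^0[1/f]=D[1/f]).
\]
It kills the image of the de Rham differential. What remains comes from
$F_{j'+n}L^{-1}$, so
\[
Qf^{-k}\in D\cdot f^{-k-n}J''.
\]

Since $J'/J$ is $\mathfrak a$-torsion, there are $a,e\ge0$ with
$\mathfrak a^aJ''\sbe\sum_iF_eD\cdot P_i$. As $f\in\mathfrak a$, we get
$Qf^{-k}\in\sum_iD\,f^{-k-n-a-e}P_i$. For $c\ge n+a+e+r$ this implies
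$Qf^c\in J_{k+c}$. Any such $c$ with $c\ge n+j_0$ satisfies the theorem.
The case $k=c$ is the correctness of Algorithm \ref{alg}.\qed

\medskip\noindent{\bf Proof of Theorem \ref{roots}:}
We may replace $M$ by $M'$. Let $M_0$ generate $M$, and put
$\M=M[1/f,s]f^s$ and $B_a=D[s]f^{s+a}M_0$. For $\mu\in\C$ let
$\mathcal Q_\mu$ be the localization of $\M/B_1$ at the prime $(s-\mu)$.
The $B_a$ exhaust $\M$, and $b_{M_0,f}(s+a)$ kills $B_a/B_{a+1}$. Hence a
power of $s-\mu$ kills $\mathcal Q_\mu$. The number $\mu$ is a root of
$b_{M_0,f}$ exactly if $f^sM_0$ has nonzero image in $\mathcal Q_\mu$.

{\em Lower bounds.} We have
\[
\mathcal Q_\mu/(s-\mu)\mathcal Q_\mu=M[1/f]f^\mu/Df^{\mu+1}M_0,
\]
and if this vanishes then so does $\mathcal Q_\mu$. By \eqref{gen}, all
roots $\mu$ satisfy $\ell(\mu)\ge-n$ if $M_0=F_{j_0}D\cdot u$, and
$\ell(\mu)\ge-n-j_0$ if $M_0=Ru$. Together with \eqref{gen} for $\mu=-n$,
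this proves (2).

{\em Upper bound.} Let $M_0=Ru$, and let $N$ be the holonomic dual of $M$,
so that $M=\operatorname{Ext}^n_D(\omega\otimes N,D)$. We use the
complexes attached to $N$. Let $A$ be the complex $A_j(s)$ for $f=1$ and
$\nu=1$. It is a bounded complex of finite free right $D$-modules.

Fix $j\ge c(n+1)$ so large that $A\simeq\omega\otimes N[-n]$. This is
possible because, as $j$ grows, the successive quotients are eventually
acyclic Koszul complexes. Then the only cohomology of
$A^\vee=\operatorname{Hom}_D(A,D)$ is $H^0=M$. Choose a cocycle $w$
representing $u$. It is a row of operators, say of order at most $a$.
Nothing so far depends on $f$.

Now let $f$ and $\nu$ be arbitrary and $\ell(\lambda)\le0$. Write
$D_\Lambda=D\otimes_\C\Lambda$. Then $A_j(s)$ is the subcomplex of
$A\otimes_Df^sD_\Lambda[1/f]$ whose entries in form degree $p$ lie in
$f^{s-p}D_\Lambda$. As $\Lambda$ is self-dual, its duals over $D$ and over
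$D_\Lambda$ are isomorphic. Thus $A_j(s)^\vee$ is the subcomplex of
$D_\Lambda[1/f]f^{-s}\otimes_DA^\vee$ whose corresponding entries lie in
$D_\Lambda f^{p-s}$. It contains the cocycle $f^{n+a-s}\otimes w$. So
$f^{n+a-s}u$ lies in the image of the localization map
\begin{equation}\label{dual}
H^0A_j(s)^\vee\longrightarrow(H^0A_j(s)^\vee)[1/f]=M[1/f]\Lambda f^{-s}.
\end{equation}

Pass to analytic sheaves. By Proposition \ref{poles}(1), the map
$A_j(s)\to A_\infty\simeq\N[-n]$ has a section in the derived category,
where $\N=\omega\otimes N[1/f]\Lambda f^s$ is holonomic. This section is
an isomorphism off $\var(f)$. Dualizing it gives a map
$H^0A_j(s)^\vee\to\N^*$ to the holonomic dual of $\N$. The latter map is
an isomorphism off $\var(f)$, hence also after inverting $f$. Therefore
\eqref{dual} factors through $\N^*$.

Since $\N$ has no $f$-torsion, $\N^*$ has no nonzero quotient supported on
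$\var(f)$. So $\N^*$ maps to zero in
$M[1/f]\Lambda f^{-s}/D_\Lambda f^{n+a+1-s}u$. It follows that
\[
f^{n+a-s}u\in D_\Lambda f^{n+a+1-s}u,
\]
first analytically and then algebraically by faithful flatness.

Substitute $s$ for $n+a-s$, and put $\mu=n+a-\lambda$. We have shown that
$f^su\in B_1+(s-\mu)^\nu\M$ for every $\nu$. So $f^su$ vanishes in
$\mathcal Q_\mu$ whenever $\ell(\mu)\ge n+a$. Altogether, every root $\mu$
of every $b_{u,f}$ satisfies
\[
-n-j_0\le\ell(\mu)<n+a.
\]
The two choices of $\ell$ bound the real and the imaginary part.\qed

\begin{rem}
Pole orders in de Rham cohomology are uniformly bounded too, as they are
for constant coefficients by \cite{DD}. The algebraic maps in Proposition
\ref{poles}(1) vanish on cohomology, and the complexes occupy a fixed
number $d$ of degrees. So a composite of $d$ such maps is zero in the
derived category. Hence, for $\nu=1$, the map $A_j(-k)\to A_\infty$ has a
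section for some $j$ and $k$ independent of $f$. Applying
$\otimes^L_DR$ shows that every de Rham class of $N[1/f]$ of degree $p$ is
represented by a form with coefficients in $f^{-k-p}F_{j+p}N$.
\end{rem}

\section{Categorical explanation of the uniformity}\label{cat}

We prove Proposition \ref{uniform}. The uniform objects form a thick
subcategory, which contains the connections with a split lattice and is
stable under certain direct images. By the theorem of Kedlaya and
Mochizuki it then contains all holonomic modules.

\medskip\noindent{\bf Step 1: formal properties.}
Uniformity is preserved by translation, by shifts of the grading and by
passage to direct summands. Consider a triangle
$\tilde N'\to\tilde N\to\tilde N''$ with uniform outer terms. If
$\Psi_j(\tilde N'')\to\Psi_i(\tilde N'')$ is zero, then
$\Psi_j(\tilde N)\to\Psi_i(\tilde N)$ factors through $\Psi_i(\tilde N')$,
and a further transition kills it. The index reached is again bounded by
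a constant times $j+m+1$, so $\tilde N$ is uniform.

A module killed by a power of $z$ is uniform, because the transition maps
are induced by $z$. A coherent graded module is an extension of a Rees
module by such a module. Moreover, after a shift of the grading, the Rees
modules of two good filtrations of one module are related by an injection
whose cokernel is killed by a power of $z$.

Hence uniformity of a coherent $\tilde N$ depends only on
$\tilde N/(z-1)\tilde N$, and we may speak of uniform coherent
$\D_X$-modules. If two terms of a short exact sequence of coherent
$\D_X$-modules are uniform, then so is the third.

\medskip\noindent{\bf Step 2: split lattices.}
{\em Let $X$ be smooth and quasi-projective, and let $\L$ be an algebraic
vector bundle with an algebraic flat connection on $\E=\L(*H)$, where $H$
is a normal crossing divisor. Suppose that $\L$ is split along $H$ and
that all exponents $\alpha$ satisfy $\ell(\alpha)\le0$. Then $\E$ is
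uniform.}

Choose $e\ge1$ with $\L^{[1]}\sbe\L((e-1)H)$. On a finite affine cover,
take the Bernstein--Sato equations of generators of $\L$ with respect to
an equation of $H$. After replacing $\L$ by $\L(aH)$ with $a\gg0$, they
provide an integer $b$ such that
\[
\L((i+1)H)\sbe F_b\D_X\cdot\L(iH)\qquad\text{for all }i\ge0.
\]
Put $F_j=F_j\D_X\cdot\L$ and $G_j=\L(jeH)$ for $j\ge0$, and let both be
zero for $j<0$. These filtrations of $\E$ are compatible with that of
$\D_X$, the first is good, and $F_j\sbe G_j\sbe F_{bej}$. We write
$\Phi_j(G)$ for $\Phi_j(\Rees(\E,G))$, and so on. As $G_j$ is locally
free, $\Phi_j(G)$ needs no resolution.

We claim that, for every probe and every $j\ge0$,
\begin{equation}\label{claim}
\Psi_j(G)\to\Psi_{j+m+1}(G)\quad\text{is zero.}
\end{equation}
If $\pi(Y)\sbe H$, this holds because each map $\pi^*G_i\to\pi^*G_{i+1}$
is zero. Otherwise, resolution of singularities gives a proper
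bimeromorphic map $\rho:Y'\to Y$ from a manifold such that
$E''=\rho^{-1}(E\cup\pi^{-1}H)$ is a normal crossing divisor. Put
\[
\sigma=\pi\rho,\qquad E'=\rho^{-1}(E),\qquad V'=(\rho^*V)(\rho^*E-E').
\]
An exponent of $V'$ along $E'$ has the form $1+\sum m_i(\alpha_i-1)$.
Here the $\alpha_i$ are exponents of $V$, and the integers $m_i\ge0$ are
not all zero. So its value under $\ell$ is less than $1$. It follows that
$\L'=V'\otimes\sigma^*G_{j+m}$ is split along $E''$, and that none of its
exponents is a positive integer.

Consider the complexes with the terms
\begin{align*}
\Phi'_i:&\quad\Omega^p_{Y'}(\log E')\otimes V'\otimes\sigma^*G_{i+p}
\otimes\rho^*\D_Y,\\
S:&\quad\Omega^p_{Y'}(\log E'')\otimes\L'^{[p]}\otimes\rho^*\D_Y.
\end{align*}
We have $\Omega^p(\log E'')\sbe\Omega^p(\log E')(p\,\sigma^*H)$ and
$\L'^{[p]}\sbe\L'(p(e-1)\sigma^*H)$. Therefore
\[
\Phi'_j\ \sbe\ S\ \sbe\ \Phi'_{j+m}\ \sbe\ \Phi'_\infty
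\ \sbe\ \Phi'_\infty(*E'').
\]

By Lemma \ref{lattice}, the inclusion of $S$ in the last complex is a
quasi-isomorphism. So is the inclusion of $\Phi'_\infty$, by the same
lemma for $V'$, $E'$ and $W=\sigma^*\E\otimes\rho^*\D_Y$. Thus
$\Phi'_\infty/\Phi'_j\to\Phi'_\infty/\Phi'_{j+m}$ factors through the
acyclic complex $\Phi'_\infty/S$. Lemma \ref{trace} now yields
\eqref{claim}.

To pass from $G$ to $F$, let $a=j+2m+1$. Define $F'_i=G_i$ for $i\le a$
and $F'_i=F_{i-a}\D_X\cdot G_a$ for $i\ge a$. Then
$F_i\sbe F'_i\sbe F_{i+bea}$ and $F'_i\sbe G_i$. The map
$\Psi_i(F')\to\Psi_i(G)$ is an isomorphism for $i+m\le a$, since $\Phi_i$
involves only the graded pieces of degrees $i,\ldots,i+m$. So the middle
arrow of
\[
\Psi_j(F)\to\Psi_j(F')\to\Psi_{j+m+1}(F')\to\Psi_{j+m+1+bea}(F)
\]
is zero. The composite is the transition map, and $\E$ is uniform with
$c=2be+1$.

\medskip\noindent{\bf Step 3: direct images.}
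{\em Let $X=\C^n$, let $T$ be smooth, projective and connected, and let
$q:T\times X\to X$ be the projection. If a coherent graded module
$\tilde N$ on $T\times X$ is uniform, then so is}
\[
q_+\tilde N=Rq_*\bigl(\Omega^\bullet_{T\times X/X}\otimes
\tilde N(\bullet)\bigr).
\]
This complex has coherent cohomology, and modulo $z-1$ it is the usual
direct image up to translation \cite{La}.

A probe $(Y,\pi,E,V)$ of $X$ gives a probe
$(T\times Y,1\times\pi,T\times E,q^*V)$ of $T\times X$ of dimension
$m+\dim T$, where $q$ also denotes the projection to $Y$. We have
\[
\Omega^\bullet_{T\times Y}(\log(T\times E))
=\Omega^\bullet_T\boxtimes\Omega^\bullet_Y(\log E).
\]
Computing $q_+\tilde N$ with a flat resolution and the \v Cech complex of
an affine cover of $T$, we obtain maps
\[
\Phi_j(q_+\tilde N)\longrightarrow
Rq_*\bigl(\Phi_j(\tilde N)\otimes^L_{\D_{T\times Y}}q^*\D_Y\bigr)
\]
that are compatible with the transitions.

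They are isomorphisms. Term by term this is the base change isomorphism
$L\pi^*Rq_*\mathcal F\cong Rq_*L(1\times\pi)^*\mathcal F$ for
quasi-coherent $\mathcal F$. Resolutions reduce that to line bundles
pulled back from $T$, where it follows from GAGA and the K\"unneth
formula. As $Rq_*$ commutes with direct limits, the same formula holds for
$\Psi_j$. Hence $q_+\tilde N$ is uniform, with constant $c(\dim T+1)$.

\medskip\noindent{\bf Step 4: induction on the support.}
We use the following form of the theorem of Kedlaya and Mochizuki.
\begin{quote}
Let $\E_0$ be an algebraic flat connection on a smooth connected affine
variety $S$. After replacing $S$ by a dense affine open subset, there are
a connected finite \'etale cover $T_0\to S$ and a smooth projective
variety $T\supseteq T_0$, with simple normal crossing complement $H$, such
that the pullback of $\E_0$ extends to an algebraic vector bundle $\L$
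that is split along $H$. Its exponents have real part in $[0,1)$.
\end{quote}
Indeed, a good Deligne--Malgrange lattice exists on a suitable
compactification (\cite[Theorem 16.2.1]{Mo},
\cite[Theorems 5.3.4 and 8.1.3]{Ke}; see \cite[Theorem 2.4]{ES}). Its
ramification indices are bounded \cite[Section 4.3]{ES}, so a Kawamata
covering makes the connection unramified. An unramified good
Deligne--Malgrange lattice is split by its definition
\cite[Definition 2.1]{ES}.

Modulo $\mathbb Z$, the exponents are those of the Turrittin--Levelt
decompositions at the generic points of $H$, so there are finitely many.
After twisting $\L$ by a multiple of $H$, they all satisfy
$\ell(\alpha)\le0$.

Now let $N\ne0$ be holonomic on $X=\C^n$. By Noetherian induction we
assume that holonomic modules with strictly smaller support are uniform.
Choose a smooth connected affine open subset $S$ of the support, with
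inclusion $\iota:S\to X$, along which $N$ is the direct image of a
connection $\E_0$. Shrink $S$ and choose $T$, $H$ and $\L$ as above. The
kernel and cokernel of $N\to\iota_+\E_0$ have smaller support. By Step 1
it suffices to show that $\iota_+\E_0$ is uniform.

After blowing up $T$ inside $H$ and pulling back $\L$, the coordinates
$x_i$ extend from $T_0$ to morphisms $p_i:T\to\mathbb P^1$. The divisors
$\Delta_i=\{p_i=x_i\}$ are closed in $T\times X$, and
$H\times X+\sum\Delta_i$ has normal crossings. By Step 2, the module
\[
\E_I=(\L\boxtimes\O_X)\Bigl(*\bigl(H\times X+
\textstyle\sum_{i\in I}\Delta_i\bigr)\Bigr)
\]
is uniform for every $I\sbe\{1,\ldots,n\}$.

The \v Cech complex formed by the $\E_I$ has a single cohomology module,
which is therefore uniform. That module is the direct image of
$\L|_{T_0}$ under the graph embedding $T_0\to T\times X$. Its direct image
under $q$ is thus the direct image of $\L|_{T_0}$ under $T_0\to S\to X$.
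The latter is concentrated in one degree, since the first map is finite
\'etale and the second is an affine immersion. By Steps 3 and 1 it is a
uniform module. The trace of $T_0\to S$ exhibits $\iota_+\E_0$ as a direct
summand of it. This proves Proposition \ref{uniform}.\qed

\section{Examples}

\begin{ex}\label{hyper}
For hyperexponential functions one can take $c=n$. Let $g,h\in R$ with
$h\ne0$, let $h_1,\ldots,h_q$ divide $h$, and put
\[
u=e^{g/h}h_1^{\alpha_1}\cdots h_q^{\alpha_q},\qquad\re\alpha_i\le0,
\qquad\eta_i=(\del_iu)/u.
\]
Let $f$ be a nonzero multiple of $h^2$. Whenever $\var(h)\sbe\var(f)$,
these conditions can be arranged without changing $R[1/f]u$. Put
$I_k=\sum_iD(f\del_i-f\eta_i+kf_i)$. Then, for all $k\ge0$,
\[
R[1/f]u=D\cdot f^{-n}u,\qquad\Ann_D(f^{-k}u)=(I_{k+n}:f^n).
\]

To see this, let $A(k)$ be the complex with the terms
$\Omega^p_Xf^{-k-p}u\otimes_RD$, and let $A_\infty$ be the union of these
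complexes. Then $H^nA(k-n)$ is the right module that corresponds to
$D/I_k$. Choose a log resolution $\pi:Y\to X$ of $f$ on which $g/h$ is a
morphism to $\mathbb P^1$, and let $E=\pi^{-1}\var(f)$. The bundle
$\L=\O_Yf^{-k}u$ is split along $E$, with exponents of real part at most
zero.

We have $\L^{[p]}\sbe h^{-p}\L$ and
$\Omega^p_Y(\log E)\sbe(h/f)^p\Omega^p_Y$. So the complex of Lemma
\ref{lattice} for $\L$ and $W=\pi^*\D_X$ lies between the pullbacks of
$A(k-n)$ and $A(k)$. By Lemmas \ref{lattice} and \ref{trace}, the map
$A_\infty/A(k-n)\to A_\infty/A(k)$ is zero on cohomology. Degree $n$,
with $k=0$, gives the first formula, and degree $n-1$ gives the second.
\end{ex}

\begin{ex}
For $u=1$, Example \ref{hyper} says that for every nonzero polynomial $f$
and every $k\ge0$,
\[
\Ann_D(f^{-k})=\Bigl(\sum_{i=1}^nD\bigl(f\del_i+(k+n)f_i\bigr):f^n\Bigr).
\]
Take $f=x^2-y^3$ and $k=3$. The ideal before the colon is generated by
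$P_1=f\del_x+10x$ and $P_2=f\del_y-15y^2$. The first two operators found
for this cusp in \cite[Section 4]{OTW} appear through the syzygies
\begin{align*}
(3x\del_x+2y\del_y+18)f^2&=3xf\,P_1+2yf\,P_2,\\
(3y^2\del_x+2x\del_y)f^2&=3y^2f\,P_1+2xf\,P_2.
\end{align*}
\end{ex}

\begin{ex}
The number $-n$ in the bound on the roots in Theorem \ref{roots}(2) is
optimal. For $M=M_0=R$, $n\ge2$ and $f=x_1^d+\cdots+x_n^d$ with $d\ge2$,
the Bernstein--Sato polynomial has the root $-n+n/d$.

The linear growth in Theorem \ref{inverse} is optimal too. Take
$M=\C[t,t^{-1}]$, $u=1/t$ and $\pi=y_1^2+\cdots+y_m^2$ with $m$ even.
Since $b_\pi(s)=(s+1)(s+m/2)$, the element $\pi^{-k}$ generates $\pi^*M$
only for $k\ge m/2$.

Finally, the constant in Theorem \ref{main} must depend on $J$. For
$J=D(x\del_x-a)$ with an integer $a\ge0$ and $f=x$, the element $f^{-k}u$
generates $M[1/f]$ only for $k>a$.
\end{ex}

\end{document}
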